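\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\k{\Bbbk}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\N{\mathbb N}
\def\FF{\mathbb F}
\def\UU{\mathfrak U}
\def\cc{\mathfrak c}
\def\g{\mathfrak g}
\def\h{\mathfrak h}
\def\sl{\mathfrak{sl}}
\def\so{\mathfrak{so}}
\def\osp{\mathfrak{osp}}
\def\be{\mathbf e}
\def\bff{\mathbf f}
\def\bh{\mathbf h}
\def\bi{\mathbf i}
\def\bj{\mathbf j}
\def\OSym{OSym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Dim}{Dim}
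\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\KP}{KP}

\begin{document}

\title[Traces of odd categorified quantum groups]
{Traces of odd categorified quantum groups and twisted current algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the trace (the even part of the zeroth Hochschild homology) of the
super Kac-Moody 2-category of type $\osp_{1|2n}$ in characteristic zero. It is
the idempotented enveloping algebra of the twisted current algebra of type
$A_{2n}^{(2)}$. In particular, the trace of the odd categorification of $\sl_2$
is a twisted current algebra of $\sl_3$. We deduce that the traces of the
cyclotomic quiver Hecke superalgebras of this type are twisted local Weyl
modules, and that their dimensions do not change when the cyclotomic parameters
are deformed. The proof matches an upper bound, obtained from odd symmetric
polynomials and reduction modulo two, with a lower bound coming from deformed
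cyclotomic quotients.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article determines the traces of the odd categorified quantum groups of
finite type. A linear 2-category can be decategorified by taking either its
Grothendieck ring or its trace. The trace remembers the endomorphisms of
1-morphisms, so it is usually much larger; see \cite{BGHL}. In the even theory,
the first complete calculation was made by Beliakova, Habiro, Lauda and
\v{Z}ivkovi\'c \cite{BHLZ}, who showed that the trace of the $\sl_2$
2-category is the current algebra of $\sl_2$. Beliakova, Habiro, Lauda and
Webster \cite{BHLW} extended this to types $ADE$. Their work and that of Shan,
Varagnolo and Vasserot \cite{SVV} also identified the cocenters of cyclotomic
quiver Hecke algebras in these types with local Weyl modules.

The odd theory begins with the odd nil-Hecke algebras of Ellis, Khovanov and
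Lauda \cite{EKL} and the quiver Hecke superalgebras of Kang, Kashiwara and
Tsuchioka \cite{KKT}. The associated 2-categories were defined by Ellis and
Lauda \cite{EL} in rank one and by Brundan and Ellis \cite{BE} in general.
There is just one family of connected finite type Dynkin diagrams with an odd
vertex, namely, $B_n$ with its short simple root declared to be odd. This is the
diagram of $\osp_{1|2n}$, and we denote its 2-category by $\UU$. To our
knowledge, the trace of $\UU$ has not been computed before, even for $n=1$.

The even results might lead one to expect a current algebra of $\so_{2n+1}$ or
of $\osp_{1|2n}$. In fact, a larger Lie algebra appears. Let $\cc$ be the
subalgebra of $\sl_{2n+1}[t]$ fixed by the involution that acts as the diagram
automorphism on $\sl_{2n+1}$ and sends $t$ to $-t$. Write $\Tr$ for the even
part of the zeroth Hochschild homology (Definition~\ref{deftr}). Our main
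results, Theorems~\ref{main} and~\ref{cyc}, can be summarized as follows.

\begin{theorem*}
Over an algebraically closed field of characteristic zero, $\Tr(\UU)$ is
isomorphic to the idempotented enveloping algebra $\dot U(\cc)$. For each
dominant weight $\Lambda$, the trace of the cyclotomic quiver Hecke superalgebra
$R^\Lambda$ is the graded local Weyl module for $\cc$ of lowest weight
$-\Lambda$.
\end{theorem*}

The reason for the twist is visible already on two strings. The usual
intertwining element of the even nil-Hecke algebra squares to $1$, whereas its
odd counterpart squares to $x_1^2+x_2^2$. Consequently, when the odd
generating functor is decomposed according to the eigenvalues of $x^2$, the
summands for $a$ and $-a$ behave like adjacent vertices. This glues two
diagrams of type $A_n$ into one of type $A_{2n}$.

We do not verify the relations of $\cc$ diagrammatically. Instead, we prove two
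dimension estimates which turn out to agree. After preliminaries in
Sections~\ref{strace} and~\ref{scurrent}, we bound the trace of the algebra of
odd symmetric polynomials in Section~\ref{sosym}. The 2-category $\UU$ is
recalled in Section~\ref{s2cat}. In Section~\ref{smod2}, we extend the bound to
all quiver Hecke superalgebras of our type. Modulo two these are ordinary quiver
Hecke algebras, and enough of the standard module theory of \cite{M,BKM} can be
lifted to $\Z_2$. For the opposite estimate, in Section~\ref{sdef}, we find
tensor products of evaluation modules for $\cc$ inside Grothendieck groups of
the deformed cyclotomic quotients of Kang, Kashiwara and Oh \cite{KKO}. The two
estimates are combined in Section~\ref{smain}, and the application to Weyl
modules is made in Section~\ref{sapp}.

Some of our methods have precedents in the even theory. The passage to a larger
Dynkin diagram by splitting functors into eigenspaces is Webster's ``unfurling''
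\cite{W}. The comparison of a cocenter with a Weyl module follows
\cite{BHLW,SVV}. On the odd side, O\u{g}uz and Reeks \cite{OR} computed the
even part of the trace of the twisted Heisenberg category. Also, Li and Shi
\cite{LS} found the dimensions of the cocenters of cyclotomic Sergeev
superalgebras, which overlaps with the numerical part of Theorem~\ref{cyc}; see
Remark~\ref{sergeev}.

One can also form a supertrace, using supercommutators in place of commutators.
That is a different invariant, and we do not compute it here. Nor do we treat
infinite types, where the stratification used in Section~\ref{smod2} has
imaginary strata too.

\vspace{2mm}
\noindent
{\em General conventions.}
The ground field $\k$ is algebraically closed of characteristic zero. Let
$I:=\{0,\dots,n-1\}$ index the simple roots $\alpha_i$ and simple coroots $h_i$
of type $B_n$, with $\alpha_0$ short. Thus, $(\alpha_0,\alpha_0)=2$,
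$(\alpha_i,\alpha_i)=4$ for $i>0$, and $(\alpha_i,\alpha_{i+1})=-2$. The
positive short roots are $\alpha_0+\cdots+\alpha_j$ for $j\in I$. The vertex $0$
is odd, the others are even, and $|i|$ denotes the parity of $i$. We set
$\kappa_0:=2$ and $\kappa_i:=1$ for $i>0$. Let $P$ be the weight lattice,
$Q^+:=\sum_i\N\alpha_i$, and $\hgt$ be the height function. We write $\Dim$ for
graded dimension in the variable $q$. Inequalities between formal series are
meant coefficientwise.

\section{Traces of supercategories}\label{strace}

We use the language of supercategories and 2-supercategories from \cite{BE}.

\begin{definition}\label{deftr}
The {\em trace} $\Tr(\mathcal C)$ of a supercategory $\mathcal C$ is the
quotient of $\bigoplus_X\End(X)_{\bar0}$ by the span of the elements $fg-gf$,
where $f:X\to Y$ and $g:Y\to X$ are homogeneous of the same parity. The image of
an even endomorphism $f$ is denoted $[f]$.
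\end{definition}

For a superalgebra $A$, this gives $\Tr(A)=(A/[A,A])_{\bar0}$. The trace of a
2-supercategory is the direct sum of the traces of its morphism supercategories.
It is a locally unital algebra under horizontal composition, because the
interchange law involves no sign when one of the two factors is even. In the
same way, it acts on the trace of any 2-representation.

\begin{lemma}\label{basic}
\begin{enumerate}
\item If $X$ is isomorphic, not necessarily evenly, to a summand of
$X_1\oplus\cdots\oplus X_k$, then the class of any even endomorphism of $X$ is a
sum of classes of even endomorphisms of the $X_j$.
\item If $f$ and $g$ are anticommuting odd endomorphisms, then $[fg]=0$.
\item For superalgebras $A$ and $B$, the natural map
$\Tr(A)\otimes\Tr(B)\to\Tr(A\otimes B)$ is surjective.
\item Let $\iota_1,\dots,\iota_k$ be even idempotents generating $A$ as a
two-sided ideal, and put $J_j:=\sum_{l<j}A\iota_lA$. Then $\Tr(A)$ has a
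filtration whose $j$th section is a quotient of
$\Tr\big(\iota_j(A/J_j)\iota_j\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We can write $1_X$ as a sum of products $ba$, where $a:X\to X_j$ and
$b:X_j\to X$ have the same parity. Then $[f]$ is the sum of the classes $[afb]$.

(2) We have that $[fg]=[gf]=-[fg]$.

(3) If $a$ and $b$ are both odd, then $[a\otimes b]=0$ by (2).

(4) Filter by the images of the ideals $J_j$, and use
$[a\iota_jb]=[\iota_jba\iota_j]$.
\end{proof}

\section{The twisted current algebra}\label{scurrent}

Let $V$ be the vector space with basis $v_0,\dots,v_{2n}$. The Lie algebra
$\g:=\sl(V)$ has Chevalley generators $X_l,Y_l$ $(1\le l\le 2n)$, these being
the matrix units with $X_lv_{l-1}=v_l$ and $Y_lv_l=v_{l-1}$. Put $l':=2n+1-l$.
The involution $X_l\mapsto X_{l'}$, $Y_l\mapsto Y_{l'}$ has eigenspaces
$\g_{\bar0}\cong\so_{2n+1}$ and $\g_{\bar1}$. As a $\g_{\bar0}$-module,
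$\g_{\bar1}$ is the traceless part of $S^2V$. The {\em twisted current algebra}
is
$$
\cc:=\bigoplus_{r\ge0}\g_{\bar r}\otimes t^r,
$$
graded so that $\deg t=4$. It has a triangular decomposition
$\cc^-\oplus\cc^0\oplus\cc^+$ inherited from $\g$. For $i\in I$ and $r\ge0$, let
\begin{gather*}
e_{i,r}:=\big(X_{n-i}+(-1)^rX_{n+1+i}\big)\otimes t^r,\qquad
f_{i,r}:=\kappa_i\big(Y_{n-i}+(-1)^rY_{n+1+i}\big)\otimes t^r,\\
h_{i,r}:=[e_{i,r},f_{i,0}].
\end{gather*}
The elements $e_{i,0}$, $f_{i,0}$ and $h_i=h_{i,0}$ are Chevalley generators of
$\so_{2n+1}$. Let $\h$ be the span of the $h_i$.

\begin{lemma}\label{cstructure}
The $h_{i,r}$ form a basis of $\cc^0$. The $e_{i,r}$ generate $\cc^+$, and the
$f_{i,r}$ generate $\cc^-$. Moreover,
\begin{equation}\label{chi}
\sum_{\alpha\in Q^+}z^\alpha\Dim U(\cc^+)_\alpha=
\prod_{\beta>0}\ \prod_{r\ge0}\frac1{1-z^\beta q^{4r}}\ \cdot
\prod_{\substack{\beta>0\\ \text{short}}}\
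\prod_{\substack{r>0\\ \text{odd}}}\frac1{1-z^{2\beta}q^{4r}},
\end{equation}
where $\beta$ runs over roots of $B_n$.
\end{lemma}

\begin{proof}
The first statement is clear. Let $\mathfrak n^k\subset\g$ be the span of the
root vectors of height $k\ge1$. We have that
$\mathfrak n^{k+1}_{\bar0}=[\mathfrak n^1_{\bar0},\mathfrak n^k_{\bar0}]$,
since this is true in $\so_{2n+1}$. For $r>0$, taking eigenspaces in
$\mathfrak n^{k+1}=[\mathfrak n^1,\mathfrak n^k]$ gives
$\mathfrak n^{k+1}_{\bar r}t^r=[\mathfrak n^1_{\bar0},\mathfrak n^k_{\bar r}t^r]
+[\mathfrak n^1_{\bar1}t,\mathfrak n^k_{\overline{r-1}}t^{r-1}]$.
This proves the statement about $\cc^+$, and $\cc^-$ is similar. The non-zero
weights of $\g_{\bar1}$ are the roots and the doubles of the short roots, all
with multiplicity one. So \eqref{chi} follows from the PBW theorem.
\end{proof}

The idempotented enveloping algebra is
$\dot U(\cc):=\bigoplus_{\lambda\in P}\dot U(\cc)1_\lambda$, where
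$$
\dot U(\cc)1_\lambda:=U(\cc)\Big/\sum_{i\in I}U(\cc)
\big(h_i-\langle h_i,\lambda\rangle\big),
$$
with its usual multiplication. For a $\g$-module $M$ and $a\in\k$, let $M(a)$ be
the $\cc$-module obtained by evaluating $t$ at $a$. Let $S$ be the spin module
of $\so_{2n+1}$, viewed as a $\cc$-module by evaluating $t$ at $0$. We call a
tuple of scalars {\em generic} if its entries are non-zero and have distinct
squares.

\begin{lemma}\label{faithful}
Any non-zero $z\in\dot U(\cc)1_\lambda$ acts non-trivially on one of the modules
\begin{equation}\label{family}
S^{\otimes p}\otimes V(a_1)\otimes\cdots\otimes V(a_m)
\end{equation}
with $p\in\{0,1\}$, $m\ge0$ and $(a_1,\dots,a_m)$ generic.
\end{lemma}

\begin{proof}
The matrix entries of $z$ are polynomials in $a_1,\dots,a_m$, so we may drop the
genericity condition.

Consider the linear forms $\xi(g)=w^*(gw)$ on $\cc$, where $w$ is a vector of
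weight zero in some $V(a)\otimes V(b)$, and $w^*$ is a covector with
$w^*(w)=0$. They vanish on $\h$. Conversely, suppose that they all vanish on
$g$. Then $g$ preserves every line in the zero weight space, which has the basis
$v_j\otimes v_{2n-j}$ $(0\le j\le 2n)$. Hence, all the matrices $g(a)$ are
diagonal, and $g(a)_{j,j}+g(b)_{2n-j,2n-j}$ is independent of $j$. Summing over
$j$ shows that this scalar is zero. So $g(a)$ is independent of $a$, and
$g\in\h$. Thus, these forms separate the points of $\cc/\h$.

By the PBW theorem, $z$ is represented by an element of $U(\cc)$ of some
filtered degree $k$ whose symbol $\bar z\in S^k(\cc/\h)$ is non-zero. Choose
forms $\xi_1,\dots,\xi_k$ as above, defined by pairs $(w_j,w_j^*)$, such that
$\langle\bar z,\xi_1\cdots\xi_k\rangle\neq0$. Every element of $P$ is a weight
of some $S^{\otimes p}\otimes V^{\otimes m}$. So we can also choose a vector
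$w_0$ of weight $\lambda$ in a module \eqref{family}, and a covector with
$w_0^*(w_0)=1$. Then
$$
(w_0^*\otimes\cdots\otimes w_k^*)\big(z(w_0\otimes\cdots\otimes w_k)\big)
=\langle\bar z,\xi_1\cdots\xi_k\rangle\ne0,
$$
because a term of the iterated coproduct contributes only if it acts
non-trivially on each of the last $k$ factors.
\end{proof}

\section{Odd symmetric polynomials}\label{sosym}

The superalgebra $\OSym_m$ of odd symmetric polynomials is generated by the odd
elementary symmetric polynomials $e_1,\dots,e_m$, with $e_r$ of degree $2r$ and
parity $r\pmod 2$. Set $e_0:=1$ and $e_r:=0$ for $r>m$. We need the following
straightening rule from \cite[(2.25)]{EKL}; see also \cite[Sec.~4]{BK}. For
$r<s$,
\begin{equation}\label{straighten}
e_re_s\in\pm e_se_r+\sum_{k=1}^r\Z\,e_{s+k}e_{r-k},
\end{equation}
where the sign is $-$ precisely when $r$ is odd and $s$ is even.

\begin{theorem}\label{osym}
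The space $\Tr(\OSym_m)$ is spanned by the classes of the monomials
$e_\mu=e_{\mu_1}e_{\mu_2}\cdots$ for partitions $\mu$ such that $\mu_1\le m$ and
$\mu_{2j-1}\equiv\mu_{2j}\pmod2$ for all $j\ge1$. Hence,
$$
\sum_{m\ge0}z^m\Dim\Tr(\OSym_m)\le
\prod_{r\ge0}\frac1{1-zq^{4r}}\
\prod_{\substack{r>0\\ \text{odd}}}\frac1{1-z^2q^{4r}}.
$$
\end{theorem}

\begin{proof}
Fix a degree, and call a monomial $e_{r_1}e_{r_2}\cdots$ {\em higher} than
another if it has a larger value of $\sum r_j^2$. The correction terms in
\eqref{straighten} are higher than $e_re_s$. So, modulo higher monomials, the
factors of a monomial may be reordered at the cost of the signs in
\eqref{straighten}. In particular, $\Tr(\OSym_m)$ is spanned by the $[e_\mu]$
for partitions $\mu$ having an even number of odd parts.

Take such a partition $\mu$ and one of its parts $r$. Move a factor $e_r$ to the
front of $e_\mu$, pass it to the back using the trace relation, then return it
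to its place. If it anticommutes with an odd number of the other factors, this
shows that $2[e_\mu]$ is a combination of classes of higher monomials. By
downward induction, we only need those $\mu$ with the following two properties:
\begin{itemize}
\item[(a)] for each odd part, the number of larger even parts is even;
\item[(b)] for each even part, the number of smaller odd parts is even.
\end{itemize}
Suppose that $\mu_j\not\equiv\mu_{j+1}\pmod2$ for such a $\mu$. One of these two
numbers is odd, and (a) applied to it shows that evenly many of
$\mu_1,\dots,\mu_j$ are even. The other is even, possibly zero, and (b) shows
that evenly many of $\mu_{j+1},\mu_{j+2},\dots$ are odd. Therefore, evenly many
of $\mu_1,\dots,\mu_j$ are odd. It follows that $j$ is even, proving the first
assertion.

The transposes of the partitions in the statement are those with at most $m$
parts in which every odd part has even multiplicity. Pad them with zeros to have
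exactly $m$ parts. They are then built freely from single parts $2r$
$(r\ge0)$ and from pairs of equal odd parts $r$. This gives the product formula.
\end{proof}

\section{The 2-category $\UU$}\label{s2cat}

Let $\UU$ be the graded Kac-Moody 2-supercategory of \cite[Def.~1.5]{BE} for our
Cartan datum. We take the parameters there to be $t_{i+1,i}=-1$ and
$t_{i,j}=1$ in all other cases. The object set is $P$, and the generating
1-morphisms are $E_i1_\lambda:\lambda\to\lambda+\alpha_i$ and
$F_i1_\lambda:\lambda\to\lambda-\alpha_i$. The generating 2-morphisms are:
\begin{itemize}
\item dots $x:E_i\Rightarrow E_i$ of parity $|i|$ and degree
$(\alpha_i,\alpha_i)$;
\item crossings $\tau:E_iE_j\Rightarrow E_jE_i$ of parity $|i||j|$ and degree
$-(\alpha_i,\alpha_j)$;
\item even units $\eta$ and counits $\varepsilon$ making $F_i$ right dual to
$E_i$.
\end{itemize}
We write $f^*$ for the right mate of a 2-morphism $f$. It is convenient to set
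$$
y:=x^2\text{ on }E_0,\qquad y:=x\text{ on }E_i\text{ for }i>0,
$$
so that $y$ is always even of degree $4$. With subscripts $1$ and $2$ indicating
the left and right strings, the quiver Hecke relations on $E_iE_j$ are
\begin{gather}
\tau x_1-(-1)^{|i||j|}x_2\tau=x_1\tau-(-1)^{|i||j|}\tau x_2=\delta_{i,j},
\label{slide}\\
\tau^2=\begin{cases}0&\text{if }i=j,\\
(j-i)(y_1-y_2)&\text{if }|i-j|=1,\\
1&\text{otherwise.}\end{cases}\label{quad}
\end{gather}
There is also a braid relation on three strings, which has integer
coefficients. Finally, the {\em inversion relations} concern the sideways
crossing
$$
\sigma:=(F_iE_j\varepsilon)\circ(F_i\tau F_i)\circ(\eta E_jF_i):
E_jF_i\Rightarrow F_iE_j.
$$
For $i\ne j$, it is required to be invertible. For $i=j$, it is one component of
an explicit matrix which is required to be an isomorphism
\begin{equation}\label{inv}
E_iF_i1_\lambda\oplus1_\lambda^{\oplus\max(0,-\langle h_i,\lambda\rangle)}
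\;\cong\;
F_iE_i1_\lambda\oplus1_\lambda^{\oplus\max(0,\langle h_i,\lambda\rangle)}.
\end{equation}

For $\alpha\in Q^+$, the {\em quiver Hecke superalgebra} $R_\alpha$ is generated
by idempotents $1_\bi$ for the words $\bi$ of weight $\alpha$, together with
dots and crossings, subject to the quiver Hecke relations and the super
interchange law \cite{KKT}. For each $\lambda$, it maps to
$\bigoplus_{\bi,\bj}\Hom(E_\bi1_\lambda,E_\bj1_\lambda)$. Horizontal
composition makes $\Tr(R):=\bigoplus_\alpha\Tr(R_\alpha)$ into an algebra.

\begin{lemma}\label{intertwiner}
On $E_iE_i$, put $o:=x_1-x_2$ if $i=0$, and $o:=1$ otherwise. Then
\begin{equation}\label{yslide}
\tau y_1=o+y_2\tau,\qquad y_1\tau=o+\tau y_2.
\end{equation}
Symmetric polynomials in $y_1$ and $y_2$ commute with $\tau$. The element
$\varphi:=y_1\tau-\tau y_1$ satisfies $\varphi y_1=y_2\varphi$ and
$\varphi y_2=y_1\varphi$. Its square is $o^2$, which equals $y_1+y_2$ if $i=0$,
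and $1$ otherwise.
\end{lemma}

\begin{proof}
The relations \eqref{yslide} and $\tau o=o\tau$ follow at once from
\eqref{slide}. Since $o$ commutes with $y_1$ and $y_2$, they imply the
assertions about symmetric polynomials and about $\varphi y_1$ and
$\varphi y_2$. Setting $d:=y_1-y_2$, we have that
$\varphi=d\tau-o=o-\tau d$ and $d\tau+\tau d=2o$. Hence,
$$
\varphi^2=(d\tau-o)(o-\tau d)=o(d\tau+\tau d)-o^2=o^2.
$$
When $i=0$, the dots $x_1$ and $x_2$ anticommute, so $o^2=y_1+y_2$.
\end{proof}

Now we introduce the elements which will correspond to the generators of $\cc$:
\begin{gather*}
\be_{i,r}1_\lambda:=[\,y^r:E_i1_\lambda\Rightarrow E_i1_\lambda\,],\qquad
\bff_{i,r}1_\lambda:=[\,(y^*)^r:F_i1_\lambda\Rightarrow F_i1_\lambda\,],\\
\bh_{i,r}1_\lambda:=(\be_{i,r}\bff_{i,0}-\bff_{i,0}\be_{i,r})1_\lambda.
\end{gather*}
Let $T_N\subseteq\Tr(\UU)$ be the span of the classes of even endomorphisms of
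words of length at most $N$ in the $E_i$ and $F_i$. Evidently,
$T_MT_N\subseteq T_{M+N}$.

\begin{lemma}\label{cartan}
We have that $\bh_{i,r}1_\lambda\in T_0$.
\end{lemma}

\begin{proof}
Work modulo the ideal of 2-morphisms that factor through sums of copies of
$1_\lambda$. Even endomorphisms in this ideal have their classes in $T_0$. By
\eqref{inv}, $\sigma:E_iF_i1_\lambda\Rightarrow F_iE_i1_\lambda$ becomes a
homogeneous isomorphism. By \eqref{slide},
$\sigma\circ(xF_i)$ equals $\pm(F_ix)\circ\sigma$ up to a multiple of
$\eta\circ\varepsilon$, which lies in the ideal. The sign is $+$ for even $i$.
Hence, for every $i$, $\sigma$ conjugates $y^rF_i$ to $F_iy^r$ modulo the ideal.
\end{proof}

\begin{lemma}\label{triangular}
The space $T_N1_\lambda$ is spanned by the products $[g^*][f][b]$, where
$[g]\in\Tr(R_\alpha)$ and $[f]\in\Tr(R_\beta)$ run over homogeneous bases,
$\hgt(\alpha)+\hgt(\beta)\le N$, and $b$ runs over the monomials in certain
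commuting even endomorphisms $b_{i,r}$ $(i\in I,\,r>0)$ of $1_\lambda$ with
$\deg b_{i,r}=4r$.
\end{lemma}

\begin{proof}
Taking right mates sends $fg-gf$ to $\pm(g^*f^*-f^*g^*)$, so $[g^*]$ depends
only on $[g]$. We argue by induction on $N$, working modulo $T_{N-1}$. By the
inversion relations and Lemma~\ref{basic}(1), it suffices to consider
endomorphisms of words $F_\bi E_\bj1_\lambda$ of length $N$.

According to \cite[Th.~8.1]{BE}, the endomorphisms of such a word are spanned by
any set of representatives for the dotted reduced matchings, multiplied on the
right by monomials in bubbles. The algebra of bubbles is generated by even
elements $b_{i,r}$ as in the statement, and one odd bubble of square zero. For a
matching containing a cap, we choose a representative that factors through a
shorter word, so it contributes only to $T_{N-1}$. In any other reduced
matching, no downward string crosses an upward one. So we are left with
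horizontal compositions $g^*fb$, where $g$ and $f$ are upward diagrams and $b$
is a monomial in bubbles. If the composition is even, either all three factors
are even or exactly two are odd. In the second case its class is zero by
Lemma~\ref{basic}(2).
\end{proof}

\section{Reduction modulo two}\label{smod2}

The goal of this section is to bound $\Tr(R)$ from above. As $R_\alpha$ is
defined over $\Z$, the graded dimension of its trace is the same over all fields
of characteristic zero. For the rest of the section, $R_\alpha$ denotes the
superalgebra defined by the same presentation over the $2$-adic integers
$\Z_2$. Its graded pieces are finitely generated $\Z_2$-modules. Since all signs
disappear modulo two, $H_\alpha:=R_\alpha\otimes\FF_2$ is the ordinary quiver
Hecke algebra of type $B_n$ over $\FF_2$.

We recall some facts about $H_\alpha$. Fix the convex order on positive roots
defined by Lyndon words for $0<1<\cdots<n-1$. Let $\KP(\alpha)$ be the set of
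Kostant partitions $\pi=(\gamma_1^{m_1},\dots,\gamma_k^{m_k})$ of $\alpha$, with
$\gamma_1\succ\cdots\succ\gamma_k$. We order it lexicographically; then
$(\gamma^m)$ is the least element of $\KP(m\gamma)$. Let $1_\pi$ be the identity
element of the parabolic subalgebra $\bigotimes_sH_{m_s\gamma_s}$. The following
hold over any field. See \cite[Sec.~3]{M} for (H1), \cite[Sec.~3]{BKM} for (H2)
and (H3), and \cite[Sec.~8]{KR} for (H4). We ignore degree shifts in
isomorphisms.
\begin{itemize}
\item[(H1)] The irreducible graded $H_\alpha$-modules $L(\pi)$ are indexed by
$\KP(\alpha)$, and they are absolutely irreducible. We have that
$L(\gamma^m)\cong L(\gamma)^{\circ m}$,
$1_\pi L(\pi)\cong\boxtimes_sL(\gamma_s^{m_s})$, and $1_\pi L(\rho)=0$ for
$\rho<\pi$.
\item[(H2)] The standard module $\Delta(\pi)$ is the largest quotient of the
projective cover of $L(\pi)$ with all composition factors of the form $L(\rho)$
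for $\rho\le\pi$. It is isomorphic to
$\Delta(\gamma_1^{m_1})\circ\cdots\circ\Delta(\gamma_k^{m_k})$. Also,
$\Delta(\gamma)^{\circ m}$ is a direct sum of copies of $\Delta(\gamma^m)$.
\item[(H3)] $\Dim\End(\Delta(\pi))=[\Delta(\pi):L(\pi)]_q=
\prod_s\prod_{r=1}^{m_s}\big(1-q^{r(\gamma_s,\gamma_s)}\big)^{-1}$.
\item[(H4)] For a short root $\gamma=\alpha_0+\cdots+\alpha_j$, the module
$L(\gamma)$ is one-dimensional, with word $01\cdots j$.
\end{itemize}

Next, for each positive root $\gamma$ and $m\ge1$, we choose an even idempotent
$\iota_{\gamma,m}\in R_{m\gamma}$ of degree zero such that
\begin{equation}\label{dimone}
\dim\iota_{\gamma,m}L(\gamma^m)=1.
\end{equation}
Suppose first that $\gamma$ is long. Take a primitive idempotent of degree zero
for $L(\gamma^m)$ in some $1_\bi H_{m\gamma}1_\bi$, and lift it to the degree
zero part of $1_\bi R_{m\gamma}1_\bi$, which is a finite $\Z_2$-algebra. The
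lift is even. Indeed, in a diagram from $\bi$ to itself, strings of two given
distinct colors cross an even number of times, so the parity of the diagram is
half of its degree modulo two.

Suppose instead that $\gamma=\alpha_0+\cdots+\alpha_j$ is short. The odd
nil-Hecke algebra $R_{m\alpha_0}$ contains an even idempotent of degree zero
that projects its polynomial representation onto $\OSym_m$. Multiplication by
this idempotent defines a homomorphism from $\OSym_m$ to the corresponding
corner algebra; see \cite[Sec.~2]{EKL} and \cite[Sec.~5]{BK}. These
constructions are defined over $\Z$, and they reduce modulo two to the usual
ones for the nil-Hecke algebra. Let $\iota_{\gamma,m}$ be the horizontal
composition of this idempotent with the analogous idempotents for
$m\alpha_1,\dots,m\alpha_j$. By (H4), the $0^m1^m\cdots j^m$-word space of
$L(\gamma)^{\circ m}$ has dimension $(m!)^{j+1}$. The nil-Hecke algebra on $m$
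strings is a matrix algebra of size $m!$ over its center, so \eqref{dimone}
holds.

For $\pi\in\KP(\alpha)$, let $\iota_\pi\in R_\alpha$ be the horizontal
composition of the $\iota_{\gamma_s,m_s}$. Define
$$
R_{\le\pi}:=R_\alpha\Big/\sum_{\rho>\pi}R_\alpha\iota_\rho R_\alpha,\qquad
B_\pi:=\iota_\pi R_{\le\pi}\iota_\pi.
$$
By (H1) and \eqref{dimone}, $\iota_\pi L(\pi)$ is one-dimensional and
$\iota_\pi L(\rho)=0$ for $\rho<\pi$. Hence, the irreducible graded modules over
$H_{\le\pi}:=R_{\le\pi}\otimes\FF_2$ are the $L(\rho)$ with $\rho\le\pi$, and
(H2) gives
\begin{equation}\label{standard}
H_{\le\pi}\iota_\pi\cong\Delta(\pi),\qquad
B_\pi\otimes\FF_2\cong\End(\Delta(\pi))^{\operatorname{op}}.
\end{equation}

\begin{lemma}\label{strata}
Horizontal composition induces a surjective homomorphism of graded superalgebras
$\bigotimes_sB_{(\gamma_s^{m_s})}\to B_\pi$.
\end{lemma}

\begin{proof}
Take $\rho\in\KP(m_s\gamma_s)$ different from $(\gamma_s^{m_s})$. Consider the
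idempotent in the parabolic subalgebra which is $\iota_\rho$ in the $s$th factor
and $1$ elsewhere. By (H1), it kills every irreducible graded
$H_{\le\pi}$-module, so it is zero in $H_{\le\pi}$. An idempotent of a finite
$\Z_2$-algebra that is divisible by $2$ is zero, so it vanishes in $R_{\le\pi}$
too. This shows that the homomorphism is well defined.

By Nakayama's Lemma, it remains to check surjectivity modulo two. Then the two
sides have the same graded dimension by (H3) and \eqref{standard}. The map is
injective, because its source acts faithfully on the subspace
$\boxtimes_s\,\iota_{\gamma_s,m_s}\Delta(\gamma_s^{m_s})$ of $\Delta(\pi)$.
\end{proof}

\begin{lemma}\label{short}
If $\gamma$ is short, then $B_{(\gamma^m)}$ is a quotient of $\OSym_m$.
\end{lemma}

\begin{proof}
The choice of $\iota_{\gamma,m}$ provides a homomorphism
$\OSym_m\to B_{(\gamma^m)}$. Again, it is enough to show that this is injective
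modulo two, since the graded dimensions then agree by (H3). Modulo two, the map
is multiplication of $\iota_{\gamma,m}$ by symmetric polynomials in the dots on
the strings of color $0$, which are central in $H_{m\gamma}$.

By (H4), the only word of $\Delta(\gamma)$ is $01\cdots j$, so all crossings act
on it as zero. By \eqref{quad}, all of the dots then act as polynomials in the
dot $x$ of color $0$. As $\Delta(\gamma)$ is cyclic and infinite-dimensional, it
is $\FF_2[x]$. Hence, our symmetric polynomials act faithfully on
$\Delta(\gamma)^{\boxtimes m}\subseteq\Delta(\gamma)^{\circ m}$. By (H2), they
act faithfully on $\Delta(\gamma^m)$, and injectivity follows from
\eqref{standard}.
\end{proof}

\begin{theorem}\label{upper}
Over a field of characteristic zero,
$\Dim\Tr(R_\alpha)\le\Dim U(\cc^+)_\alpha$ for all $\alpha\in Q^+$.
\end{theorem}

\begin{proof}
No irreducible graded $H_\alpha$-module is killed by all of the $\iota_\pi$. So
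they generate $H_\alpha$ as an ideal, and they generate $R_\alpha$ by Nakayama's
Lemma. Now extend scalars to $\Q_2$. Lemma~\ref{basic}(3)--(4) and
Lemma~\ref{strata} give
$$
\sum_\alpha z^\alpha\Dim\Tr(R_\alpha\otimes\Q_2)\le
\prod_{\gamma>0}\ \sum_{m\ge0}z^{m\gamma}
\Dim\Tr\big(B_{(\gamma^m)}\otimes\Q_2\big).
$$
For long $\gamma$, we bound the trace by the graded dimension of
$B_{(\gamma^m)}\otimes\FF_2$. By (H3), the factor for $\gamma$ is at most
$$
\sum_{m\ge0}\frac{z^{m\gamma}}{(1-q^4)(1-q^8)\cdots(1-q^{4m})}
=\prod_{r\ge0}\frac1{1-z^\gamma q^{4r}}.
$$
For short $\gamma$, we use Lemma~\ref{short} and Theorem~\ref{osym}. The product
of these bounds is \eqref{chi}.
\end{proof}

\section{Deformed cyclotomic quotients}\label{sdef}

We return to the ground field $\k$. Let $\Lambda\in P$ be dominant. Write
\begin{equation}\label{mi}
\langle h_0,\Lambda\rangle=2m_0+p\quad(p\in\{0,1\}),\qquad
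\langle h_i,\Lambda\rangle=m_i\quad(i>0).
\end{equation}
Given scalars $\mathbf a=(a_{i,s})_{i\in I,\,1\le s\le m_i}$, define
$$
c_0(x):=x^p\prod_{s=1}^{m_0}(x^2-a_{0,s}),\qquad
c_i(x):=\prod_{s=1}^{m_i}(x-a_{i,s})\quad(i>0).
$$
Let $R_\alpha^{\Lambda,\mathbf a}$ be the quotient of $R_\alpha$ by the
relations $c_i(x)=0$ on the rightmost string, where $i$ is the color of that
string. Put $R^{\Lambda,\mathbf a}:=\bigoplus_\alpha
R_\alpha^{\Lambda,\mathbf a}$ and $R^\Lambda:=R^{\Lambda,\mathbf 0}$.

We use the cyclotomic categorification theorem of Kang, Kashiwara and Oh
\cite[Sec.~8]{KKO}, in the 2-categorical form explained in \cite[Sec.~16]{BK}.
It is stated there over a graded base ring. We take that ring to be the
polynomial algebra on the $a_{i,s}$, then restrict to modules on which these
variables act by the given scalars.

\begin{theorem}[\cite{KKO,BK}]\label{kko}
The superalgebra $R^{\Lambda,\mathbf a}$ is finite-dimensional. Its
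finite-dimensional right supermodules form a 2-representation of $\UU$, with
$R_\alpha^{\Lambda,\mathbf a}$ in weight $\alpha-\Lambda$. The functor $E_i$ is
induction, adding a string of color $i$ on the left, and $F_i$ is the
corresponding restriction. Dots and crossings act through the dots and crossings
on the new strings.
\end{theorem}

These functors are biadjoint up to parity, so they are exact and preserve
projectives. Let $K$ be the Grothendieck group of this category, tensored with
$\k$, in which each supermodule is identified with its parity shift. The pairing
\begin{equation}\label{pairing}
\Tr(R^{\Lambda,\mathbf a})\times K\to\k,\qquad([a],[M])\mapsto\tr(a|_M)
\end{equation}
has no kernel in $K$, as is seen by taking $a$ to be an even primitive
idempotent.

There is an action of $\Tr(\UU)$ on $K$. For an even 2-endomorphism $f$ of a
1-morphism $X$, set
$$
[f]\cdot[M]:=\sum_{c\in\k}c\,[(XM)_c],
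$$
where $(XM)_c$ is the generalized $c$-eigenspace of $f_M$. This vector pairs
with $[a]$ to give $\tr(f_Ma|_{XM})$. That expression is linear in $f$, additive
in $M$, and zero on the relations of Definition~\ref{deftr}, so the operation is
well defined. Taking simultaneous generalized eigenspaces shows that it respects
horizontal composition.

For $u=(i,a)\in I\times\k$, let $E_u$ and $F_u$ be the generalized
$a$-eigenspaces of $y$ on $E_i$ and of $y^*$ on $F_i$, respectively. Using the
same notation for the induced operators on $K$, we have that
\begin{equation}\label{expand}
\be_{i,r}=\sum_{a\in\k}a^rE_{(i,a)},\qquad
\bff_{i,r}=\sum_{a\in\k}a^rF_{(i,a)}.
\end{equation}
Make $I\times\k$ into a graph by joining $(i,a)$ to $(i+1,a)$ for every $a$, and
also joining $(0,a)$ to $(0,-a)$ for $a\ne0$. One component is $I\times\{0\}$.
All of the others are of type $A_{2n}$.

\begin{lemma}\label{commute}
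The following hold on $K$.
\begin{enumerate}
\item If $u\ne w$, then $E_u$ commutes with $F_w$.
\item If $u$ and $w$ are not adjacent, then $E_u$ commutes with $E_w$, and $F_u$
commutes with $F_w$.
\item For a component $\Gamma$, put
$H_i^\Gamma:=\sum_{(i,a)\in\Gamma}[E_{(i,a)},F_{(i,a)}]$. For
$u=(j,b)\in\Gamma$, we have that
$[H_i^\Gamma,E_u]=\langle h_i,\alpha_j\rangle E_u$ and
$[H_i^\Gamma,F_u]=-\langle h_i,\alpha_j\rangle F_u$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma~\ref{intertwiner}, symmetric polynomials in the elements $y$ on the
strings of any one color are central in $R_\alpha$. So each irreducible
supermodule determines a multiset of pairs (color, eigenvalue), and $K$ is
graded by the free Abelian group on $I\times\k$. The operators $E_u$ and $F_w$
have degrees $u$ and $-w$. By the inversion relations, $[E_i,F_j]$ acts as
$\delta_{i,j}\langle h_i,\lambda\rangle$ in weight $\lambda$. Now take the
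component of degree $u-w$.

(2) Let $u=(i,a)$ and $w=(j,b)$ be distinct. If $i\ne j$, then $\tau$
interchanges $E_uE_w$ and $E_wE_u$, and its square is invertible on them by
\eqref{quad}. If $i=j$, the same is true of $\varphi$ by
Lemma~\ref{intertwiner}. Taking mates gives the result for $F_u$ and $F_w$.

(3) The degree zero component of the identity used in (1) shows that
$\sum_\Gamma H_i^\Gamma$ acts as $\langle h_i,\lambda\rangle$ in weight
$\lambda$. So this sum has the stated commutators with $E_u$ and $F_u$. By (1)
and (2), the terms from the other components commute with both operators.
\end{proof}

Let $v\in K$ be the class of the one-dimensional module over
$R_0^{\Lambda,\mathbf a}=\k$. Every $F_u$ kills $v$. Also, $E_{(i,a)}v$ is the
class of the generalized $a$-eigenspace of $y$ on $\k[x]/(c_i(x))$, and
$F_{(i,a)}E_{(i,a)}v$ is $v$ times the dimension of this space.

\begin{theorem}\label{evaluation}
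Let $(a_1,\dots,a_m)$ be generic and $p\in\{0,1\}$. In \eqref{mi}, take
$m_{n-1}=m$ and all other $m_i$ equal to zero, and let $a_{n-1,s}=a_s$. Then
there is an injective linear map
$$
S^{\otimes p}\otimes V(a_1)\otimes\cdots\otimes V(a_m)\hookrightarrow K
$$
which preserves weights and intertwines $e_{i,r}$ and $f_{i,r}$ with
$\be_{i,r}$ and $\bff_{i,r}$.
\end{theorem}

\begin{proof}
Fix $a=a_s$, and list the vertices of its component $\Gamma$ in order:
$$
u_1=(n-1,a),\ \dots,\ u_n=(0,a),\quad
u_{n+1}=(0,-a),\ \dots,\ u_{2n}=(n-1,-a).
$$
Thus, $u_l$ and $u_{l'}$ have the same color. Write $d_l$ for $\kappa_i$, where
$i$ is this color. Let $M_k:=E_{u_k}\cdots E_{u_1}\k$ and
$\bar v_k:=[M_k]$. We claim that
\begin{equation}\label{claim}
E_{u_l}\bar v_k=\delta_{l,k+1}\bar v_{k+1},\qquad
F_{u_l}\bar v_k=\delta_{l,k}\,d_l\,\bar v_{k-1}
\end{equation}
for $0\le k\le2n$ and $1\le l\le2n$. Note first that, for $u_l$ of color $i$,
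\begin{equation}\label{hvalue}
H_i^\Gamma\bar v_k=
d_l\,(\delta_{l,k}+\delta_{l',k}-\delta_{l,k+1}-\delta_{l',k+1})\,\bar v_k.
\end{equation}
Indeed, the scalar here is the eigenvalue of $h_i$ on $v_k\in V$. It is correct
for $k=0$ by the remarks before the theorem, and then for all $k$ by
Lemma~\ref{commute}(3).

We prove \eqref{claim} by induction. Assume that the second formula holds for
$\bar v_0,\dots,\bar v_k$, and that the first holds for
$\bar v_0,\dots,\bar v_{k-1}$. Put $w_l:=E_{u_l}\bar v_k$. For $u\ne u_l$, we
have that $F_uw_l=E_{u_l}F_u\bar v_k=0$. This is clear if $u\ne u_k$, while if
$u=u_k$ then $l\ne k$, so $E_{u_l}\bar v_{k-1}=0$. Since $w_l$ is the class of a
module, it follows that $w_l=0$ as soon as $F_{u_l}w_l=0$. From \eqref{hvalue}
and the induction hypothesis, we obtain
\begin{equation}\label{sum}
F_{u_l}w_l+F_{u_{l'}}w_{l'}=d_l\,(\delta_{l,k+1}+\delta_{l',k+1})\,\bar v_k.
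\end{equation}
Both terms on the left are classes of modules. Hence, $w_l=w_{l'}=0$ unless
$k+1\in\{l,l'\}$. To finish the induction step, it remains to show for $k<2n$
that $w_{2n-k}=0$, since \eqref{sum} then gives the required value of
$F_{u_{k+1}}\bar v_{k+1}$. There are three cases.
\begin{itemize}
\item If $k<n$, then $E_{u_{2n-k}}$ commutes with $E_{u_1},\dots,E_{u_k}$, and it
kills $v$.
\item If $k>n$, then $E_{u_{2n-k}}$ commutes with $E_{u_k}$, and it kills
$\bar v_{k-1}$.
\item If $k=n$, we must show that $N:=E_{u_n}E_{u_n}M_{n-1}$ is zero. Restricting
repeatedly, the induction hypothesis gives $\dim M_n=d_1\cdots d_n=2$. The dot
acts on $M_n=E_{u_n}M_{n-1}$ as an odd automorphism. So the even and odd parts of
$M_n$ are both one-dimensional, and $y$ acts on $M_n$ as the scalar $a$. Thus,
$y_2=a$ on $N$, while $y_1-a$ is nilpotent. By Lemma~\ref{intertwiner}, $\tau$
preserves $N$, and \eqref{yslide} gives $o=\tau(y_1-a)$ on it. But
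$o^2=y_1+y_2$ is invertible on $N$ because $a\ne0$. This forces $N=0$.
\end{itemize}
This proves \eqref{claim}. So the span $W_s$ of the $\bar v_k$ is a copy of $V$,
on which $E_{u_l}$ and $F_{u_l}$ act as $X_l$ and $d_lY_l$.

Next, consider the component $I\times\{0\}$. By Lemma~\ref{commute}, its
operators satisfy the Chevalley relations of type $B_n$. The Serre relations
follow by $\sl_2$-theory, since $K$ is finite-dimensional. The module $W_0$ that
they generate from $v$ is therefore irreducible, and its lowest weight shows
that it is $S^{\otimes p}$.

Operators from different components commute. Hence, there is a well-defined map
$W_0\otimes W_1\otimes\cdots\otimes W_m\to K$ sending
$b_0v\otimes\cdots\otimes b_mv$ to $b_0\cdots b_mv$, where each $b_s$ lies in
the algebra generated by the operators of the corresponding component. This map
is non-zero, and its source is irreducible over the tensor product of these
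algebras, so it is injective. Operators from the remaining components kill $v$,
hence they kill the image. The theorem now follows from \eqref{expand}.
\end{proof}

\section{The trace of $\UU$}\label{smain}

We are ready to prove the main result.

\begin{theorem}\label{main}
There is an isomorphism of graded locally unital algebras
$$
\dot U(\cc)\xrightarrow{\ \sim\ }\Tr(\UU),\qquad
e_{i,r}1_\lambda\mapsto\be_{i,r}1_\lambda,\quad
f_{i,r}1_\lambda\mapsto\bff_{i,r}1_\lambda.
$$
\end{theorem}

\begin{proof}
Using Lemma~\ref{cstructure}, choose bases of $\cc^+$ and $\cc^-$ consisting of
iterated brackets of the $e_{i,r}$ and of the $f_{i,r}$, respectively. Then
$\dot U(\cc)1_\lambda$ has a PBW basis consisting of products
$z=z^-z^+z^01_\lambda$, where $z^\pm$ are ordered monomials in these bases and
$z^0$ is an ordered monomial in the $h_{i,r}$ with $r>0$. If $z^-$ and $z^+$
have weights $-\alpha$ and $\beta$, call $\hgt(\alpha)+\hgt(\beta)$ the
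{\em length} of $z$. Let $\theta(z)\in\Tr(\UU)$ be obtained by replacing
$e_{i,r},f_{i,r},h_{i,r}$ with $\be_{i,r},\bff_{i,r},\bh_{i,r}$ throughout the
chosen expression for $z$. Extend $\theta$ linearly. It preserves degrees.

By Theorem~\ref{evaluation}, $\theta(z)$ acts on the image of each module
\eqref{family} exactly as $z$ acts on that module. So $\theta$ is injective by
Lemma~\ref{faithful}.

Now fix $\lambda$, $N$ and a degree $d$. There are finitely many PBW basis
vectors in $\dot U(\cc)1_\lambda$ of degree $d$ and length at most $N$. By
Lemma~\ref{cartan}, $\theta$ sends them into the degree $d$ part of
$T_N1_\lambda$. Lemma~\ref{triangular} and Theorem~\ref{upper} show that the
dimension of this space is at most the number of those basis vectors. So their
images span it, and $\theta$ is surjective.

Finally, given $z$ and $z'$, we can write
$\theta(z)\theta(z')=\theta(z'')$ for some $z''$. Then $zz'$ and $z''$ act in
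the same way on all of the modules \eqref{family}, so they are equal by
Lemma~\ref{faithful}.
\end{proof}

\begin{corollary}\label{half}
There is an isomorphism of graded algebras $U(\cc^+)\cong\Tr(R)$ taking
$e_{i,r}$ to the class of $y^r$ on a single string of color $i$.
\end{corollary}

\begin{proof}
For each $\lambda$, the image of $\Tr(R)\to\Tr(\UU)1_\lambda$ contains
$\theta(U(\cc^+)1_\lambda)$, which is a copy of $U(\cc^+)$. By
Theorem~\ref{upper}, the map is injective with exactly this image. These maps
are compatible with horizontal composition, and the result follows.
\end{proof}

\begin{corollary}
The spanning set in Theorem~\ref{osym} is a basis of $\Tr(\OSym_m)$.
\end{corollary}

\begin{proof}
The odd nil-Hecke algebra $R_{m\alpha_0}$ is a graded matrix superalgebra over
$\OSym_m$ by \cite[Cor.~2.14]{EKL}, so the two have the same trace. Now apply
Corollary~\ref{half} and \eqref{chi} with $n=1$.
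\end{proof}

\section{Application to cocenters of cyclotomic quotients}\label{sapp}

Let $\Lambda$ be any dominant weight, with $m_i$ and $p$ as in \eqref{mi}. The
{\em graded local Weyl module} $W(-\Lambda)$ is the universal
finite-dimensional $\cc$-module generated by a vector $w$ such that
\begin{equation}\label{weyl}
\cc^-w=0,\qquad h_{i,r}w=-\delta_{r,0}\langle h_i,\Lambda\rangle w.
\end{equation}
It differs from the usual highest weight version by the Chevalley involution.
Its dimension is
\begin{equation}\label{dimweyl}
D(\Lambda):=2^{np}\prod_{i\in I}\binom{2n+1}{n-i}^{m_i}.
\end{equation}
This is due to Fourier and Kus \cite{FK} when $p=1$, and to Feigin and
Makedonskyi \cite[(0.1)]{FM} when $p=0$.

We identify $\Tr(R^{\Lambda,\mathbf a})$ with the trace of the supercategory of
finitely generated projective supermodules. Then Theorems~\ref{kko}
and~\ref{main} make it into a $\cc$-module.

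\begin{theorem}\label{cyc}
There is an isomorphism of graded $\cc$-modules
$W(-\Lambda)\cong\Tr(R^\Lambda)$. For any parameters $\mathbf a$ and any
$\alpha\in Q^+$, the dimension of $\Tr(R_\alpha^{\Lambda,\mathbf a})$ is the
multiplicity of the weight $\alpha-\Lambda$ in the $\so_{2n+1}$-module
$$
S^{\otimes p}\otimes\bigotimes_{i\in I}
\Big(\textstyle\bigwedge^{n-i}V\Big)^{\otimes m_i}.
$$
\end{theorem}

\begin{proof}
Let $w\in\Tr(R^\Lambda)$ be the class of the identity of $R_0^\Lambda=\k$. It
generates $\Tr(R^\Lambda)$ over $U(\cc^+)$ by Corollary~\ref{half}, and it is
killed by $\cc^-$. Also, $h_{i,r}w=-\bff_{i,0}\be_{i,r}w$ is $w$ times minus the
trace of $y^r$ on $\k[x]/(x^{\langle h_i,\Lambda\rangle})$. So \eqref{weyl}
holds, and we get a graded surjection $W(-\Lambda)\to\Tr(R^\Lambda)$.

The spaces $\Tr(R_\alpha^{\Lambda,\mathbf a})$ are the fibers of a finitely
generated graded module over the polynomial ring in the parameters, namely, the
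trace of the cyclotomic quotient defined over that ring. Their dimension is
upper semicontinuous in $\mathbf a$, and it is largest at $\mathbf a=\mathbf 0$
by the graded Nakayama Lemma. In particular,
\begin{equation}\label{above}
\dim\Tr(R^{\Lambda,\mathbf a})\le\dim\Tr(R^\Lambda)\le D(\Lambda).
\end{equation}

Suppose now that $\mathbf a$ is generic. By Theorem~\ref{main}, the space $K$
from Section~\ref{sdef} is a $\cc$-module. The vector $v$ is killed by $\cc^-$.
Computing the trace of $y^r$ on $\k[x]/(c_i(x))$ gives
$$
h_{i,r}v=-\Big(p\,\delta_{i,0}\delta_{r,0}+
\kappa_i\sum_{s=1}^{m_i}a_{i,s}^r\Big)v.
$$
These are also the eigenvalues of the $h_{i,r}$ on the lowest weight vector of
$$
L:=S^{\otimes p}\otimes\bigotimes_{i,s}
\Big(\textstyle\bigwedge^{n-i}V\Big)(a_{i,s}).
$$
By the Chinese Remainder Theorem, evaluation at $0$ and at the $a_{i,s}$ maps
$\cc$ onto $\so_{2n+1}\oplus\bigoplus_{i,s}\g$. So $L$ is irreducible, hence it
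is a quotient of $U(\cc)v$. As the pairing \eqref{pairing} has no kernel in $K$,
we deduce that
$$
\dim\Tr(R_\alpha^{\Lambda,\mathbf a})\ge\dim L_{\alpha-\Lambda}.
$$
The right hand side does not depend on $\mathbf a$, so this holds for every
$\mathbf a$ by semicontinuity. Summing over $\alpha$ gives $\dim L=D(\Lambda)$
on the right. In view of \eqref{above}, all of these inequalities are
equalities.
\end{proof}

Here is the case $n=1$.

\begin{corollary}
Let $\ell=2k+p$ with $p\in\{0,1\}$. The even part of the cocenter of the odd
cyclotomic nil-Hecke algebra of level $\ell$ on $m$ strings has dimension equal
to the coefficient of $z^m$ in $(1+z+z^2)^k(1+z)^p$.
\end{corollary}

\begin{remark}\label{sergeev}
By \cite{KKT}, a block of a cyclotomic Sergeev superalgebra over $\k$ with
integral parameters is Morita superequivalent to some $R_\alpha^\Lambda$ for
large $n$, possibly after tensoring with a Clifford superalgebra of rank one.
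Neither operation changes $\Tr$. So Theorem~\ref{cyc} identifies the even
cocenters of these blocks with weight spaces of twisted local Weyl modules. This
gives a Lie-theoretic interpretation of the dimensions computed in \cite{LS}.
\end{remark}

\end{document}
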